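\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Residual $q$-Steiner Triple Systems\\ over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Puncturing a $q$-Steiner triple system $\dS_q(2,3,n)$ leaves a spread of $\F_q^{n-1}$ and a set of
3-subspaces which covers every other 2-subspace exactly $q^2$ times. Etzion and Hooker constructed
such a residual system for $n=7$ and every prime power~$q$. A necessary condition for its existence is
$n\equiv 1$ or $3 \pmod 6$. We prove that this condition is sufficient for every $q$ and every $n\geq 7$,
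with the possible exceptions of $n=9$, $n=15$, and $(q,n)=(2,21)$. The systems have no repeated blocks,
their spread is Desarguesian, and the construction does not use a computer.
\end{abstract}

\section{Introduction}

Let $\F_q$ denote the field of order $q$. A \emph{$q$-Steiner system} $\dS_q(t,k,n)$ is a set of
$k$-subspaces of $\F_q^n$, the \emph{blocks}, in which every $t$-subspace is covered once. The first
nontrivial example with $t\geq2$ was an $\dS_2(2,3,13)$, found by computer~\cite{BEOVW}. Keevash, Sah,
and Sawhney~\cite{KSS} later showed that the divisibility conditions are sufficient when $n$ is large in terms
of $q$ and $k$. For triple systems these conditions are $n\equiv1,3\pmod 6$, and a recent
preprint~\cite{STS} obtains an $\dS_q(2,3,n)$ for all such $n\geq 10(q^2+q+1)$. The existence of
the $q$-Fano plane $\dS_q(2,3,7)$ is open for every~$q$.

Etzion~\cite{Etz} proposed to study these systems by puncturing them. When an $\dS_q(2,3,n)$ is
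projected from a point, the blocks through that point become a spread of 2-subspaces of $\F_q^{n-1}$.
The other blocks become distinct 3-subspaces, which contain no member of the spread and cover every
other 2-subspace exactly $q^2$ times. Following Etzion and Hooker~\cite{EtHo}, any set of 3-subspaces with
these properties is called a \emph{residual $\dS_q(2,3,n)$}, whether or not it comes from a $q$-Steiner
system. They proved that a residual $\dS_q(2,3,7)$ exists for every $q$, and asked for constructions
with other parameters.

In the language of Buratti, Kiermaier, Kurz, Naki\'c, and Wassermann~\cite{BKKNW}, a residual
$\dS_q(2,3,n)$ is a simple $(n-1,2,3,q^2)_q$ group divisible design. These authors gave a second
construction for $n=7$, and settled $(q,n)=(2,9)$ by computer. For $n>7$ their general construction has
index $q^2(q^{n-5}-1)/(q-1)$ instead of $q^2$. Further families of $q$-analogs of group divisible designs
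are given in~\cite{WZW}. Residual systems also follow from the $q$-Steiner systems
of~\cite{BEOVW,KSS,STS}. However, none of these results gives a residual system for infinitely many $q$
when $n>7$ is fixed. In this paper the following theorem is proved.

\begin{theorem}
\label{thm:main}
Let $q$ be a prime power and let $n\geq7$, where $n\notin\{9,15\}$ and $(q,n)\neq(2,21)$.
A residual $\dS_q(2,3,n)$ exists if and only if $n\equiv1$ or $3\pmod 6$. When it exists, its spread can be
taken to be Desarguesian.
\end{theorem}

The construction starts from lifted Gabidulin codes~\cite{Del,Gab,SKK}. Some of their 3-subspaces are
removed, and the 2-subspaces which are released are regrouped into new 3-subspaces. This idea is the
expurgation--augmentation method of Honold, Kiermaier, and Kurz~\cite{HKK}, see also~\cite{AHL}, where it
serves to enlarge subspace codes. Here the regrouping must produce an exact cover. It is controlled by
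a structure which we call a frame, and which is reproduced by each step of a recursion from $n$ to $n+6$.

The paper has the following structure. Section~\ref{sec:residual} fixes the notation and proves the
necessary condition. Frames and other auxiliary structures are defined in Section~\ref{sec:struct}.
Section~\ref{sec:extend} describes four ways to extend subspaces from a quotient space. The recursion
and the case $n\equiv1\pmod6$ are in Section~\ref{sec:one}, and the case $n\equiv3\pmod 6$ is in
Section~\ref{sec:three}. Open problems are listed in Section~\ref{sec:conclude}.

\section{Residual Triple Systems}
\label{sec:residual}

Throughout the paper
$$
F=\F_q,\qquad E=\F_{q^2},\qquad K=\F_{q^3},\qquad \theta=q^2-q+1 .
$$
\emph{Points}, \emph{lines}, and \emph{planes} are $F$-subspaces of dimension 1, 2, and 3, and $\Hom$ refers to
$F$-linear maps. Direct sums of $E$-spaces, and identifications of an $E$-space with an extension field
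of $E$, are always $E$-linear.

Let $V$ be an $E$-space. The lines $Ev$, $v\neq0$, form the Desarguesian spread of~$V$. They are called
\emph{spread lines}, and all other lines are \emph{ordinary}. A \emph{residual system on $V$} is a set of
planes which covers each ordinary line exactly $q^2$ times and covers no spread line. It is a residual
$\dS_q(2,3,n)$ with $n=2\dim_E V+1$.

\begin{lemma}
\label{lem:nec}
If a residual $\dS_q(2,3,n)$ exists, then $n\equiv1$ or $3\pmod6$.
\end{lemma}
\begin{proof}
Since there is a spread, $n$ is odd. Write $[i]=(q^i-1)/(q-1)$. Each point is on $q[n-3]$ lines outside
the spread, so the number of blocks is $q^3[n-1][n-3]/([2][3])$. If $n\equiv2\pmod3$, then the numerator is
congruent to $q+1$ modulo $[3]$, and this number is not an integer.
\end{proof}

\section{Auxiliary Structures}
\label{sec:struct}

A \emph{profile} on an $E$-space is a function from its points to $\{0,1,\ldots,q\}$ whose sum on every
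spread line is $q+1$.

The points of $K$ form the group $G=K^*/F^*$. The $q+1$ elements of $C=E^*/F^*$ are called \emph{colors}.
In formulas, elements of $G$ and $C$ stand for fixed representatives, where $1$ represents $F^*$.
Fix a line $N$ of $K$, and let $\Delta\subset G$ be its set of points. By Singer's theorem~\cite{Sin},
each line of $K$ equals $tN$ for a unique $t\in G$, and each element of $G\setminus\{1\}$ is in exactly one way a
quotient of two elements of $\Delta$. A map $c:G\to C$ is a \emph{thin coloring} if no color occurs more
than twice on a line.

\begin{lemma}
\label{lem:color}
A thin coloring exists for every $q$. If $q\geq3$, then $G$ can also be colored with two colors so that
both occur on every line.
\end{lemma}
\begin{proof}
The $q+1$ sets $\delta\Delta^{-1}$, $\delta\in\Delta$, cover $G$. Each of them meets $t\Delta$ in at most two
elements, because the equation $\delta_1\delta_2=\delta/t$ determines the unordered pair
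$\{\delta_1,\delta_2\}$ of elements of $\Delta$. Give the sets different colors, and give each point the color of one
set which contains it.

For the second claim, give the first color to the points which lie on exactly one side of a fixed triangle.
A line through a vertex has both colors. Any other line has exactly three points of the first color,
out of $q+1\geq4$.
\end{proof}

Let $U$ be an $E$-space. A \emph{labeled plane} of $U$ is an injective map $\lambda\in\Hom(K,U)$, considered
up to a factor in $F^*$. For $z\in G$, the point $\lambda(z)$ has the \emph{label} $z$ in $\lambda$.
A \emph{frame} on $U$ is a set $\cF$ of labeled planes, each with a color, which has the following properties.
\begin{enumerate}
\item[(F1)] Each point of $U$ has each label in exactly one member of $\cF$.
\item[(F2)] If $\lambda\in\cF$ and $e\in C$, then $e\lambda\in\cF$, and it has the color of $\lambda$.
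\item[(F3)] If $\lambda,\lambda'\in\cF$ have the same image, then $\lambda'(z)=\lambda(z/y)$ for some $y\in K^*$.
\item[(F4)] If $\lambda,\lambda'\in\cF$ are distinct, then $\lambda(L)\neq\lambda'(L)$ for each line $L$ of $K$.
\item[(F5)] For each point $Q$ of $U$ and each line $L$ of $K$, the $q+1$ members $\lambda$ with
$Q\subset\lambda(L)$ do not all have the same color.
\end{enumerate}
The \emph{support} of $\cF$ is the set of the images of its members. A set of planes of $U$ is \emph{framed} if it
contains pairwise disjoint supports of $\theta$ frames on $U$.

An \emph{invariant partition} of $U$ is a set $\Sigma$ of planes which partitions the points of $U$ and is
closed under multiplication by $E^*$. A plane is not an $E$-space, so $C$ acts freely on planes.
Hence $e\Pi\cap\Pi=0$ for $\Pi\in\Sigma$ and $e\in E\setminus F$, and $\Sigma$ covers no spread line.
\emph{Representatives} of $\Sigma$ are labeled planes $\kappa_j$ whose images represent its orbits under $C$.
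Each point of $U$ is then $e\kappa_j(x)$ for unique $e\in C$, $j$, and $x\in G$. Each spread line is
$E\kappa_j(x)$ for a unique pair $(j,x)$.

\begin{lemma}
\label{lem:partframe}
Let $\Sigma$ be an invariant partition with representatives $\kappa_j$, and let $c$ be a thin coloring.
The labeled planes $z\mapsto e\kappa_j(z/y)$, $e\in C$, $y\in G$, with the colors $c(y)$, form a frame with
support $\Sigma$. At most two of the members in (F5) have any given color.
\end{lemma}
\begin{proof}
The point $e\kappa_j(x)$ has the label $xy$ in the member indexed by $(e,j,y)$. This label is on $L$ exactly
when $y$ is on the line $x^{-1}L$, which gives (F1), (F5), and the last claim. Properties (F2) and (F3) are
immediate. Property (F4) holds since the planes of $\Sigma$ are disjoint and the lines $y^{-1}L$ are distinct.
\end{proof}

\begin{lemma}
\label{lem:pack}
Let $N'$ be a line of $K$, and let $e_t\in C$ be arbitrary for $t\in G$. The subspaces $e_ttN'$ of
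$\F_{q^6}$ have pairwise disjoint cosets, none of which contains zero.
\end{lemma}
\begin{proof}
An $F$-basis of $E$ is a $K$-basis of $\F_{q^6}$. For $w\in\F_{q^6}$, let $\langle w\rangle\subset K$ be the $F$-span of
the two coordinates of $w$ in such a basis. It does not depend on the basis. Fix $0\neq\nu\in N'$, choose
$\omega_t\in E\setminus Fe_t$, and take the coset $\omega_tt\nu+e_ttN'$. Each $w$ in this coset satisfies
$t\nu\in\langle w\rangle\subset tN'$, so $w\neq0$. If $w$ were also in the coset of $t'\neq t$, then the
independent vectors $t\nu$ and $t'\nu$ would both lie in the point $tN'\cap t'N'$.
\end{proof}

\section{Extensions of Subspaces}
\label{sec:extend}

Let $W$ be an $E$-subspace of $V$, and let $L$ be an $F$-subspace of $V/W$. An \emph{extension of $L$ over $W$} is
a subspace of $V$ which meets $W$ trivially and is mapped onto $L$. After a linear section $\sigma:L\to V$ is fixed,
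the extensions are the graphs $\{\sigma(x)+\varphi(x):x\in L\}$ of the maps $\varphi\in\Hom(L,W)$, and we identify
them with these maps.

For points $P$ of $W$ and $Q$ of $V/W$, a \emph{$(P,Q)$-line} is a line which meets $W$ in $P$ and is mapped
onto $Q$. Every line of $V$ is a line of $W$, a $(P,Q)$-line, or an extension of a line. The $(P,Q)$-lines and
the extensions of ordinary lines are ordinary. A set of planes has \emph{load} $\ell$ at $(P,Q)$ if it covers each
$(P,Q)$-line exactly $q\ell$ times. Thus a residual system must have load $q$ everywhere.

Let $L$ be a line of $V/W$. A subspace $T\subset\Hom(L,W)$ is \emph{regular} if $\tau\mapsto\tau(x)$ is a bijection
from $T$ to $W$ for each nonzero $x\in L$. A \emph{$P$-cell} is a coset of $T+\Hom(L,P)$, where $T$ is regular.
To \emph{fill} a $P$-cell with the \emph{pivot} $P$ means to take the set of planes $P+\tilde L$, with $\tilde L$ in the cell.

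\begin{lemma}
\label{lem:cell}
The planes which fill a $P$-cell cover each line of the cell once, and have load one at $(P,Q)$ for each
$Q\subset L$. They cover no other line.
\end{lemma}
\begin{proof}
Let $\varphi$ be in the cell. The nonzero maps of $T$ are injective, so $T\cap\Hom(L,P)=0$. Hence the planes
correspond bijectively to the maps $\tau\in T$, where the plane of $\tau$ contains exactly the extensions
$\varphi+\tau+\Hom(L,P)$. Its other lines pass through $P$. It contains the line $P+F(\sigma(x)+w)$ exactly when
$\tau(x)\in w-\varphi(x)+P$, and this holds for $q$ maps $\tau$.
\end{proof}

If $L$ is identified $F$-linearly with $E$, then each map in $\Hom(L,W)$ has a unique form $u\mapsto ua+u^qb$, with
$a,b\in W$. Denote it by $[a,b]$. The maps $[a,0]$ form a regular subspace, and the maps into $Fp$ are
$[cp,c^qp]$, $c\in E$. Therefore, for each spread line $M$ of $W$ and each $b_0\in W$,
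\begin{equation}
\label{eq:cell}
\{[a,b]:a\in W,\ b\in b_0+M\}\ \text{ is a $P$-cell for every point }P\subset M .
\end{equation}

\head{Extension of Type A:}

Let $\Pi$ be a plane of $V/W$, where $\dim_EW\geq2$. Identify $W$ with a field and choose an injective
$\iota\in\Hom(\Pi,W)$. Take the extensions $x\mapsto a\iota(x)+b\iota(x)^q$, $a,b\in W$. This is a lifted Gabidulin
code. Since $x_1x_2^q-x_2x_1^q\neq0$ for $F$-independent $x_1,x_2\in W$, these planes cover each extension of
each line of $\Pi$ exactly once. They cover no other line.

\head{Extension of Type B:}

Let $S$ be a spread line of $V/W$, where $\dim_EW\geq2$, and let $d$ be a profile on $W$. Choose $v\in V$ whose
image spans $S$ over $E$. This identifies $S$ with $E$, with the section $u\mapsto uv$. Then $[a,b]$ is a spread line
exactly when $b=0$, and multiplication by $e\in E^*$ acts on these lines by
\begin{equation}
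\label{eq:scalar}
[a,b]\longmapsto[a,e^{1-q}b].
\end{equation}
Note that $e\mapsto e^{1-q}$ is injective on $C$. Identify $W$ with a field and fix $\eta\in W\setminus E$. For $p\in W^*$ let
$$
\cX_p=\{[a,b]:a\in W,\ b\in\eta p+Ep\}.
$$
Choose pivots $\pi(p)\subset Ep$ in any way such that each point $P$ is chosen $q-d(P)$ times. This is possible
since $q-d$ is nonnegative and has sum $q^2-1$ on each spread line. Fill each $\cX_p$ with its pivot.

\begin{lemma}
\label{lem:B}
The planes of Type B are distinct. They cover each ordinary extension of $S$ exactly $q^2$ times, have load
$q-d(P)$ at $(P,Q)$ for each $Q\subset S$, and cover no other line.
\end{lemma}
\begin{proof}
A nonzero $b$ lies in $\eta p+Ep$ exactly for the $q^2$ elements $p=b/(\eta+c)$, $c\in E$, and zero lies in none
of these cosets. If $p\neq p'$ have the same pivot, then $Ep=Ep'$ and $\eta(p-p')\notin Ep$, so $\cX_p$ and
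$\cX_{p'}$ are disjoint. The claims follow from~(\ref{eq:cell}) and Lemma~\ref{lem:cell}.
\end{proof}

\head{Extension of Type C:}

Let $Y_0\subset Y$ be $E$-subspaces of $V$ with $\dim_EY=\dim_EY_0+1\geq3$, and let $L$ be any line of $V/Y$.
Write $Y=Y_0\oplus Ev_0$, identify $Y_0$ with a field, and fix $\eta\in Y_0\setminus E$. The spread lines of $Y$
outside $Y_0$ are $E(v_0+w)$, $w\in Y_0$. Their cosets $\eta w+E(v_0+w)$ partition $Y$, because $uv_0+w'$ lies in
the coset of $w$ exactly when $w'=(\eta+u)w$. Choose one pivot on each of these spread lines, and fill the
corresponding cells~(\ref{eq:cell}). The resulting planes are distinct and cover each extension of $L$ over $Y$ once.
For $Q\subset L$, their load at $(P,Q)$ is one if $P$ is a pivot and zero otherwise.

\head{Extension of Type D:}

The last extension supplies the load which is missing in Type B. Let $V=W\oplus U$, where $W=\F_{q^6}$. Let
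$w_1,\ldots,w_\theta$ represent the cosets of $E^*K^*$ in $W^*$. Since $E\cap K=F$, each point of $W$ has a unique
form $Fw_\gamma et^q$, with $1\leq\gamma\leq\theta$, $e\in C$, and $t\in G$.

\begin{lemma}
\label{lem:D}
Let $\cF_1,\ldots,\cF_\theta$ be frames on $U$ with pairwise disjoint supports, and let $\cB$ be the union of the
supports. There is a set $\cB^+$ of planes of $V$ with the following properties.
\begin{enumerate}
\item Each plane of $\cB^+$ is mapped onto a plane of $\cB$ or onto a line of such a plane.
\item Each extension of a line $L$ is covered by $\cB^+$ as many times as $L$ is covered by $\cB$.
\item The load at $(Fw_\gamma et^q,Q)$ is the number of $\lambda\in\cF_\gamma$ of color $e$ with $Q\subset\lambda(tN)$.
In particular, for each spread line $S$ of $U$ there is a profile $d_S$ on $W$ such that the load at $(P,Q)$ is
$d_S(P)$ for all $Q\subset S$.
\item For $\lambda\in\cF_\gamma$ and $a\in W$, the image of $z\mapsto\lambda(z)+az$ belongs to $\cB^+$.
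\item The union of $\cB^+$ with a framed set of planes of $W$ is a framed set of planes of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,x_2$ be a basis of $N$, and put $\delta=x_1x_2^q-x_2x_1^q$ and $N'=\delta^{-1}N$. Let $\Pi=\kappa(K)$, where
$\kappa\in\cF_\gamma$, be a plane of $\cB$. Start with its extension of Type A which is given by the maps
$\kappa(x)\mapsto\varphi(x)=ax+bx^q$. For $s\in K^*$ we have
$$
sx_1\varphi(sx_2)-sx_2\varphi(sx_1)=b\,s^{1+q}\delta .
$$
As the restriction of $\varphi$ runs through $\Hom(sN,Fp)$, the left side runs through $psN$, and so $b$ runs
through $ps^{-q}N'$. The maps with $b=0$ restrict to a regular subspace. Hence the extensions of $\kappa(sN)$ whose
$b$ lies in a given coset of $ps^{-q}N'$ form an $Fp$-cell.

By (F3), the members of $\cF_\gamma$ with image $\Pi$ are $\lambda_y:z\mapsto\kappa(z/y)$ for certain $y\in G$. Let $e_y$ be
the color of $\lambda_y$. By Lemma~\ref{lem:pack}, the subspaces $w_\gamma e_yy^qN'$ have pairwise disjoint
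cosets $A_y$ which avoid zero. For each such $y$, remove the planes with $b\in A_y$. Over the line
$\kappa(sN)=\lambda_y(syN)$ this releases a $P$-cell with $P=Fw_\gamma e_y(sy)^q$, and we fill it. Let $\cB^+$ be the result of
doing this for every $\Pi\in\cB$.

Thus, for each $\lambda\in\cF_\gamma$ of color $e$ and each $t\in G$, one cell over $\lambda(tN)$ is filled with the pivot
$Fw_\gamma et^q$. A new plane determines its pivot, hence $\gamma$ and $t$. It also determines the line $\lambda(tN)$,
hence $\lambda$ by (F4). So no plane is repeated. Claims 1, 2, and the formula in claim 3 follow from
Lemma~\ref{lem:cell}. By (F1) the loads in this formula have sum $q+1$ over $e$, by (F5) they are at most $q$, and
by (F2) they depend on $Q$ only through $EQ$. Claim 4 holds since no plane with $b=0$ was removed.

For claim 5, take the labeled planes of claim 4 for a fixed $\gamma$, each with the color of $\lambda$, and add the
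$\gamma$-th frame on $W$. For fixed $\lambda$, these planes partition the points of $V$ which are mapped to points of
$\lambda(K)$, and the projection preserves the labels. Hence (F1)--(F5) are inherited from the two frames.
The supports for different $\gamma$ are disjoint.
\end{proof}

\section{Construction for $n\equiv1\pmod 6$}
\label{sec:one}

The recursion needs a residual $q$-Fano plane with additional structure.

\begin{lemma}
\label{lem:base}
If $\dim_EV=3$, then $V$ has a residual system which contains $q^2$ pairwise disjoint invariant partitions.
In particular, this system is framed.
\end{lemma}
\begin{proof}
Let $V=\F_{q^6}$. The set $\Sigma=\{sK:s\in V^*\}$ is an invariant partition with $q^3+1$ planes. Let $W$ be a
subspace with $\dim_EW=2$. Each $\Pi\in\Sigma$ meets $W$ in a point or in a line, since $W$ cannot contain the disjoint
planes $\Pi$ and $e\Pi$. By counting the points of $W$, exactly $q+1$ planes meet it in a line. They form one orbit
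$\{e\Pi_0\}$. Write $\Pi_0=R\oplus Fv$, where $R=\Pi_0\cap W$ is an ordinary line, and let $Q_0$ be the image of $Fv$ in $V/W$.

Apply the extension of Type B to the line $V/W$, with the constant profile $d=1$. Here the sets $\eta p+Ep$ are all the
nonzero cosets of the spread lines of $W$. Let $\Pi\in\Sigma$ meet $W$ in a point $P$. Since $\Pi$ contains no
spread line, it is spanned by $P$ and a line of $\cX_p$ for some $p\in EP$. For one $\Pi$ in each such orbit,
prescribe $\pi(e^{1-q}p)=eP$ for all $e\in C$. Different orbits concern different spread lines, each point is
prescribed at most once, and $q-1\geq1$. So the choice of pivots can be completed. By~(\ref{eq:scalar}), all the planes
$e\Pi$ are then among the planes of Type B.

Next we assign to each ordinary line $L$ of $W$ a point $\chi(L)$ of $V/W$, such that $\chi(eR)=eQ_0$ and each point of $W$
is on exactly $q$ lines with each value. An $F$-basis of $R$ is an $E$-basis of $W$, so we may take $W=E^2$ and
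$R=\{(u^q,u):u\in E\}$. Let $M=E\times\{0\}$. The ordinary lines disjoint from $M$ are $\{(ua+u^qb,u)\}$, $b\neq0$, and for
fixed $b$ they partition the points outside $M$. On these lines let $\chi$ depend only on $b$, take each value for
$q-1$ elements $b$, and take the value $eQ_0$ for $b=e^{1-q}$. The remaining ordinary lines are the $(P',Q')$-lines
with respect to $M$, and there are $q$ of them for each pair $(P',Q')$. On these let $\chi$ be given by a Latin square
of order $q+1$ with rows $P'$ and columns $Q'$. A point of $M$ is then on $q$ lines with each value, and any other
point is on $(q-1)+1$ such lines.

For each ordinary line $L$ of $W$, add the $q^2$ planes which meet $W$ in $L$ and are mapped onto $\chi(L)$. They cover
$L$ exactly $q^2$ times, and each $(P,\chi(L))$-line with $P\subset L$ once. Altogether the load is raised from $q-1$ to
$q$. We have obtained a residual system which contains $\Sigma$.

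For $a\in W$, the $E$-linear map $\tau_a:w+uv\mapsto w+ua+uv$ preserves this system and fixes $W$ pointwise. Suppose that
$\tau_a\Pi=\Pi'$, where $\Pi,\Pi'\in\Sigma$. The two planes share a point of $W$, so $\Pi=\Pi'$. If $\Pi\cap W$ is a
point, then it contains $Ea$, and so $a=0$. If $\Pi=e\Pi_0$, then $ea\in eR$, and so $a\in R$. Hence the invariant
partitions $\tau_a\Sigma$, with $a$ in an $F$-complement of $R$ in $W$, are pairwise disjoint. The last claim follows from
Lemma~\ref{lem:partframe}.
\end{proof}

\begin{theorem}
\label{thm:step}
If $U$ has a framed residual system and $\dim_EW=3$, then $W\oplus U$ has a framed residual system.
Consequently, a residual $\dS_q(2,3,n)$ exists for every $q$ and every $n\equiv1\pmod6$, $n\geq7$.
\end{theorem}
\begin{proof}
Apply the extension of Type D to the supports of the frames, and any extension of Type A to each of the other blocks.
Apply the extension of Type B to each spread line $S$ of $U$, with the profile $d_S$ of Lemma~\ref{lem:D}. Finally, add the
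system of Lemma~\ref{lem:base} on $W$. Planes from different parts have different images in $U$, so none is
repeated. Each ordinary extension of a line is covered $q^2$ times, no spread line is covered, and the load is
$d_S(P)+(q-d_S(P))=q$. The system is framed by claim 5 of Lemma~\ref{lem:D}. The second assertion follows by
induction from Lemma~\ref{lem:base}.
\end{proof}

\section{Construction for $n\equiv3\pmod 6$}
\label{sec:three}

By Theorem~\ref{thm:step}, it suffices to construct a framed residual system with $\dim_EV=10$ for $q\geq3$, and with
$\dim_EV=13$ for $q=2$. Fix $E$-subspaces
$$
W\subset Z\subset H\subset V,\qquad \dim_EW=3,\quad\dim_EZ=4,\quad\dim_EH=7 .
$$
Put $X=H/W$ and $U=V/H$, and write $V=W\oplus X\oplus U$. We will apply the extension of Type D over $W$. The difficulty is that
the frames must reach the points of $X$, on which no residual system is available. They will be reached by planes which meet
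$X$ in a single point.

\head{Dissolving a labeled plane:}

Fix a generator $v_M$ of each spread line $M$ of $X$. Let $W\subset Y_0\subset Y\subset H$ be $E$-subspaces with
$\dim_EY/Y_0=1$, and let $\lambda$ be a labeled plane of $V/Y$. Choose a thin coloring $c_M$ for each $M$. For each $t\in G$, apply the
extension of Type C to the line $\lambda(t^{-1}N)$. On a spread line of $Y$ whose image in $X$ is $M$, use the pivot whose
image is $Fc_M(t)v_M$. We say that $\lambda$ is \emph{dissolved with $(Y,Y_0)$}.

The resulting planes meet $W$ trivially. Like an extension of Type A, they cover each extension over $Y$ of each line of $\lambda(K)$ once.
Their load at $(P,\lambda(x))$ is zero if $P\subset Y_0$. If $P$ is any other point of $Y$, with image $Fev_M$ in $X$, then the load is
\begin{equation}
\label{eq:dissolve}
|\{t\in x^{-1}\Delta:c_M(t)=e\}| .
\end{equation}
These numbers are at most two, and their sum over $e\in C$ is $q+1$.

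\head{Starters:}

A \emph{starter} on $V$ consists of an invariant partition $\Sigma$ of $U$, a profile $f_S$ on $X$ for each spread line $S$
of $U$, and a set $\cA$ of planes of $V$, with the following properties. Here extensions and loads are taken over $H$.
\begin{enumerate}
\item[(S1)] Each plane of $\cA$ meets $W$ trivially. Its image in $U$ is an ordinary line or a plane which is not in $\Sigma$.
\item[(S2)] An extension of a line $L$ of $U$ is not covered if $L$ is a spread line. It is covered $q^2-1$ times if $L$ lies in
a plane of $\Sigma$, and $q^2$ times otherwise.
\item[(S3)] If $P\not\subset W$ has the image $\bar P$ in $X$, and $Q\subset S$, then the load at $(P,Q)$ is $f_S(\bar P)$.
\end{enumerate}

\begin{lemma}
\label{lem:starter}
If $\dim_EU=3$, then for every $q$ there is a starter with $f_S\leq2$ for all $S$.
\end{lemma}
\begin{proof}
Take the system of Lemma~\ref{lem:base} on $U$, and disjoint invariant partitions $\Sigma,\Sigma_1,\ldots,\Sigma_\theta$ in it.
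Discard $\Sigma$. First extend over $H/Z$, in the space $V/Z$. Use Type D for the frames which Lemma~\ref{lem:partframe} gives for
$\Sigma_1,\ldots,\Sigma_\theta$, and Type A for the other blocks. The profiles $d_S$ on $H/Z$ are at most two.

Let $\kappa_j$ be the representatives of $\Sigma_1$. By claim 4 of Lemma~\ref{lem:D}, the images of the labeled planes
$z\mapsto e(\kappa_j(z)+az)$, $e\in C$, $a\in H/Z$, are among the planes obtained. They partition the points of $V/Z$ outside $H/Z$.
Dissolve all of them with $(Z,W)$, using the same colorings, and extend the other planes over $Z$ by Type A. This gives a set $\cA$ of
distinct planes which satisfies (S1) and (S2).

Let $Q\subset S=E\kappa_j(x)$. If $P\not\subset Z$, then a $(P,Q)$-line is an extension over $Z$ of its image in $V/Z$, so the load is
the value of $d_S$ at the image of $P$. If $P\subset Z$, then the image of a $(P,Q)$-line in $V/Z$ is a point with the label $x$, so for
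$P\not\subset W$ the load is given by~(\ref{eq:dissolve}). Each spread line of $X$ other than $Z/W$ is mapped bijectively onto a spread line of $H/Z$.
Hence these loads define a profile $f_S\leq2$ on $X$.
\end{proof}

\head{Placements:}

Identify $X$ with $\F_{q^8}$ and fix $\eta\in X\setminus E$. Fix an injective $\iota\in\Hom(K,X)$ whose image contains no spread line.
Let $\beta\in\Hom(K,E)$ have the kernel $F$, let $\ell\in\Hom(K,F)$ satisfy $\ell(1)=1$, and put
$$
\alpha(y)=\eta\beta(y)^q+\ell(y).
$$
The $q^2+q$ elements $\alpha(y)/\beta(y)$, $y\in G\setminus\{1\}$, are distinct. Indeed, since $\eta\notin E$, such an element determines
$\beta(y)^{q-1}$ and $\ell(y)/\beta(y)$. Hence it determines $(\beta(y),\ell(y))$ up to a factor in $F^*$.

Let a starter be given, and let $\kappa_j$, $j\in J$, be representatives of its partition $\Sigma$. Let $\Omega$ be a set of
representatives of $X^*/E^*$. Suppose that a pair $(j_s,a_s)\in J\times X$ is chosen for each $s\in\Omega$. We say that $s$ \emph{uses} the triples
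$$
\bigl(j_s,\ a_s+s\alpha(y)/\beta(y),\ y\bigr),\qquad y\in G\setminus\{1\}.
$$
The choice is a \emph{placement} if the following two conditions hold.
\begin{enumerate}
\item[(P1)] No triple is used twice. Each pair $(j,a)$ occurs in at most $q$ used triples, and in at most one if $q=2$.
\item[(P2)] For all $s\in\Omega$ and $x\in G$, the profile $f_S$ with $S=E\kappa_{j_s}(x)$ is at most $q-1$ on the spread line $Es\iota(x)$.
\end{enumerate}

\begin{lemma}
\label{lem:grid}
Let a starter with a placement be given. In $X\oplus U$, extend the planes of $\Sigma$ over $X$ by Type A, and each spread line $S$ of $U$
by Type B with the profile $f_S$. This can be done so that the resulting set $\cB$ is framed. Moreover, in each of the $\theta$ frames, the color
of the member in which a point of $X$ has the label $z$ depends only on $z$.
\end{lemma}
\begin{proof}
For the plane $e\kappa_j(K)$ use the extensions $\{e\kappa_j(x)+a\iota(x)+b\iota(x)^q:x\in K\}$. Choose distinct
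$b_1,\ldots,b_\theta\in X$. To construct the $\gamma$-th frame, put
$$
\rho_{j,a}(x)=\kappa_j(x)+a\iota(x)+b_\gamma\iota(x)^q,\qquad j\in J,\ a\in X .
$$
The planes $e\rho_{j,a}(K)$ belong to $\cB$ and partition the points outside $X$. The labeled planes $z\mapsto e\rho_{j,a}(z/y)$, $e\in C$,
are called the \emph{rows} of the triple $(j,a,y)$. Each point outside $X$ has each label in exactly one row. For $s\in\Omega$ define the
$F$-bilinear map
$$
\Gamma_s(x,y)=\beta(y)\rho_{j_s,a_s}(x)+s\alpha(y)\iota(x),\qquad x,y\in K .
$$
The labeled planes $z\mapsto e\Gamma_s(z/y,y)$, where $e\in C$ and $y\in G\setminus\{1\}$, are exactly the rows of the triples used by $s$. For each $s$,
remove these rows and add the \emph{columns}
$$
z\mapsto e\Gamma_s(x,z/x),\qquad e\in C,\ x\in G .
$$
We claim that the result $\cF_\gamma$ is a frame, once it is colored.

First we put the columns into $\cB$. Fix $s$ and $x$, and let $p=s\iota(x)$. In the extension of Type B of $S=E\kappa_{j_s}(x)$, use
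$v=\kappa_{j_s}(x)$ and the above $\eta$. With $u=\beta(y)$ and $a'=a_s\iota(x)+b_\gamma\iota(x)^q$ we have
\begin{equation}
\label{eq:column}
\Gamma_s(x,y)=uv+ua'+u^q\eta p+\ell(y)p .
\end{equation}
So the column is injective, and by~(\ref{eq:scalar}) its image is $Fep+[a',e^{1-q}\eta p]$. This plane belongs to $\cB$ if
$\pi(e^{1-q}p)=Fep$. These requirements do not depend on $\gamma$. For a given $S$, different $s$ concern different spread lines $Ep$, so each
point is required as a pivot at most once. By (P2) all the requirements can be met.

The image of a column determines $S$, and hence $x$. Its point $Fes\iota(x)$ in $X$ then determines $s$ and $e$. It also determines $a'$, and hence $\gamma$.
The images of the rows are disjoint from $X$, and they differ for different $\gamma$. Thus the supports are disjoint and (F3) holds.

In the removed rows and in the columns alike, the point $e\Gamma_s(x,y)$ has the label $xy$. The rows account for all $(e,x,y)$ with $y\neq1$, and the columns
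for all $(e,x,y)$. So the only change is that the points $es\iota(x)$ receive the label $x$. For fixed $x$ these are all the points of $X$, each
once. This proves (F1).

Property (F4) holds for two rows as in Lemma~\ref{lem:partframe}. A row and a column have no common line, since the lines of a row are mapped onto
ordinary lines of $U$. If two columns have a common line, then they have the same $S$ and $x$. Consider the line $e\Gamma_s(x,L')$, where $L'=x^{-1}L$.
If $1\in L'$, then its point in $X$ determines $s$ and $e$. Otherwise $\ell=c\beta+c^q\beta^q$ on $L'$, for some $c\in E$ which depends only on $L'$.
By~(\ref{eq:column}) the line is then an extension $[a,b]$ with $b=e^{1-q}(\eta+c^q)s\iota(x)$, which again determines $s$ and $e$. This proves (F4).

It remains to choose the colors. They will not depend on $e$, which gives (F2). A column gets a color $c_2(x)$, where $c_2$ is not constant on any line.
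This gives (F5) on $X$, and also the last claim of the lemma. A point $e\rho_{j,a}(x)$ has the label $xy$ in a column if $(j,a,y)$ is used, and
otherwise in a row of this triple. For (F5) we must see two colors as $y$ runs through any line.

If $q\geq3$, let $c_1$ and $c_2$ be two-colorings as in Lemma~\ref{lem:color}, with disjoint pairs of colors. Give the rows of $(j,a,y)$ the color $c_1(y)$.
If no $y$ on the line is used, then $c_1$ gives two colors. Otherwise, by (P1), both a row and a column occur.

If $q=2$, let $c_2$ be thin, and call the colors $1,2,3$. If the pair $(j,a)$ is in no used triple, give its rows the colors $c_2(y)$. Otherwise exactly one
triple $(j,a,y_0)$ is used. On the three lines through $y_0$, give the two other points the colors $\{1,2\}$, $\{2,3\}$, and $\{3,1\}$, respectively.
These lines have two colors. So do the lines which miss $y_0$, since each color was given only twice.
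\end{proof}

\begin{lemma}
\label{lem:complete}
If $V$ has a starter with a placement, then it has a framed residual system.
\end{lemma}
\begin{proof}
Let $\cB$ be the set of Lemma~\ref{lem:grid}. It covers no spread line and no line of $X$. Let $L$ be a line of $V/W$ which is not in $X$, and let
$\tilde L$ be an extension of $L$ over $W$. By (S2), (S3), and Lemma~\ref{lem:B}, the number of planes of $\cA$ through $\tilde L$ and the number of planes of $\cB$
through $L$ add up to $q^2$ if $L$ is ordinary. Both numbers are zero if $L$ is a spread line.

Take $\cA$, and add the following extensions over $W$: Type D for the supports of the frames, Type A for the other planes of $\cB$, and Type B, with the profile $d_S$ of
Lemma~\ref{lem:D}, for each spread line $S$ of $V/W$ which is not in $X$. The added planes are distinct as in Theorem~\ref{thm:step}. Each of them meets $W$,
or is mapped onto a plane of $\Sigma$ or a spread line of $U$. By (S1) they are not in $\cA$. None of the planes taken so far lies in $H$.

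Now every line which is not in $H$ is covered the required number of times. By the last claim of Lemma~\ref{lem:grid} and claim 3 of Lemma~\ref{lem:D}, all the
spread lines $S\subset X$ have the same profile $d_S=d$. Hence a line of $H$ which meets $W$ in exactly one point $P$ is covered $qd(P)$ times. No other line of $H$ is covered.

To finish, we add planes of $H$. Take the system of Lemma~\ref{lem:base} on $H/Z$, and representatives $\mu_i$ of one of its invariant partitions. Dissolve all the
labeled planes $e\mu_i$ with $(Z,W)$, using the same colorings, and extend the other blocks over $Z$ by Type A. This covers the extensions of the ordinary lines
of $H/Z$ exactly $q^2$ times. For $Q\subset S=E\mu_i(x)$, the total load over $Z$ at $(P,Q)$ is now $d(P)$ if $P\subset W$, and is given by~(\ref{eq:dissolve})
otherwise. This is a profile on $Z$, and we extend $S$ over $Z$ by Type B with this profile.

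Only the lines of $Z$ remain. Extend $Z/W$ over $W$ by Type B with the profile $d$, and add the system of Lemma~\ref{lem:base} on $W$. All lines are now covered
correctly. The parts added in $H$ are distinguished by the images of their planes in $H/Z$, and the last two by their images in $Z/W$. So no plane is repeated.
The system is framed by claim 5 of Lemma~\ref{lem:D}.
\end{proof}

\begin{lemma}
\label{lem:place}
If $q\geq3$ and $\dim_EV=10$, then $V$ has a starter with a placement.
\end{lemma}
\begin{proof}
Take the starter of Lemma~\ref{lem:starter}. Here $|J|=\theta$, and (P2) holds for every choice since $f_S\leq2\leq q-1$. Choose the pairs $(j_s,a_s)$ one at a time.
Call a triple $(j,a,y)$, $y\neq1$, blocked if it is already used or if $(j,a)$ already occurs in $q$ used triples. There are at most $q+1$ times as many blocked
triples as used ones, and each blocked triple excludes one choice of $(j_s,a_s)$. The number of excluded choices is therefore at most
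$$
(q+1)(q^2+q)\,\frac{q^8-1}{q^2-1}<\frac{q(q+1)}{q-1}\,q^8\leq2q^9<\theta q^8=|J\times X| .
$$
So a choice remains. The triples used by one $s$ have distinct pairs $(j,a)$, and hence (P1) is preserved.
\end{proof}

For $q=2$, condition (P2) says that $f_S$ equals one on the whole spread line $Es\iota(x)$. To arrange this we use a starter whose colorings can be chosen separately for each
spread line of $X$.

\begin{lemma}
\label{lem:binary}
If $q=2$ and $\dim_EV=13$, then $V$ has a starter with a placement.
\end{lemma}
\begin{proof}
Write $U=U_0\oplus U_1$, where $U_0=\F_{64}$. The system of Lemma~\ref{lem:base} on $U_1$ contains four disjoint invariant partitions. Apply Theorem~\ref{thm:step} with the frames of three
of them, to obtain a residual system $\cD$ on $U$. Let $\mu_1,\mu_2,\mu_3$ be representatives of the fourth. Its extensions of Type A can be chosen to be the images of the labeled planes
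$$
z\mapsto e\bigl(\mu_i(z)+az+bz^2\bigr),\qquad e\in C,\quad a,b\in U_0 .
$$
For fixed $b$, these planes form a set $\Sigma_b$ of $192$ orbits under $C$, which partitions the points outside $U_0$. We represent each orbit by its member with $e=1$.
Take the starter of Lemma~\ref{lem:starter} on $H\oplus U_0$, and let $\Sigma$ be the union of its partition with $\Sigma_0$.

Choose $Z\subset H_1\subset H$ with $\dim_EH_1=6$. Consider seven pairs $(Y,Y_0)$: the pair $(H,H_1)$, the pair $(Z,W)$, and the five pairs $(Y,Z)$ with $Z\subset Y\subset H_1$ and
$\dim_EY=5$. The sets $Y\setminus Y_0$ partition $H\setminus W$, so each spread line $M$ of $X$ belongs to exactly one pair. Assign distinct nonzero elements $b\in U_0$ to the pairs, and treat
the corresponding $\Sigma_b$ as follows. If $Y=H$, dissolve its labeled planes with $(Y,Y_0)$. Otherwise, first extend them over $H/Y$ by Type A, in the form
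$$
z\mapsto e\bigl(\lambda(z)+a'\iota'(z)+b'\iota'(z)^2\bigr),\qquad a',b'\in H/Y,
$$
where $\lambda$ represents an orbit and $\iota':K\to H/Y$ is injective. Dissolve the labeled planes with $b'=0$ with $(Y,Y_0)$, and extend the others over $Y$ by Type A. In both cases, all the
planes which come from one orbit $O$ of $\Sigma_b$ are dissolved with the same colorings $c_{M,O}$.

Let $\cA$ consist of these planes, the planes of the starter on $H\oplus U_0$, and extensions of Type A over $H$ of the blocks of $\cD$ which are not contained in $U_0$ and belong to
none of the eight sets $\Sigma_b$ used above. These planes are distinct, since planes dissolved with different pairs have different pivots. Conditions (S1) and (S2) hold because $\cD$ is a residual system in
which the lines of $U_0$ are covered only inside $U_0$. For each pair, the dissolved planes partition the points of $V/Y$ which lie over points outside $U_0$, and the projection to $U$ preserves the labels. So (S3) holds as well.
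For $S=E\lambda(z)$, where $\lambda$ represents an orbit $O$ of the set $\Sigma_b$ assigned to the pair of $M$, formula~(\ref{eq:dissolve}) gives $f_S=1$ on $M$ exactly when $c_{M,O}$ has three colors on the line $z^{-1}\Delta$.

We take $a_s=0$, and choose distinct indices $j_s$, $s\in\Omega$, among the $192$ orbits of $\Sigma_0$. Then (P1) holds. By the previous paragraph, each pair $(s,x)$ in (P2) is a request that one
coloring $c_{M,O}$, with $M=Es\iota(x)$, has three colors on one given line. Each $M$ occurs in seven requests, and the requests of one $s$ concern seven different $M$.

Choose the $85$ indices one at a time, so that no coloring gets more than two requests. For given $s$ and $x$, at most three of the colorings $c_{M,O}$ already have two requests. An orbit $O$ meets seven spread
lines, and they have distinct images in $U_1$. The spread line $E\kappa_{j}(x)$ determines $j$, and its image is one of the three lines $E\mu_i(x)$. So each such $O$ excludes at most three indices.
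Altogether at most $84+7\cdot3\cdot3=147<192$ indices are excluded, and the choice is possible.

Finally, any two requests can be met. By a change of basis in $K\cong\F_2^3$, the two lines are $\{100,010,110\}$ and $\{100,001,101\}$. The color classes
$\{100,011\}$, $\{010,001,111\}$, $\{110,101\}$ form a thin coloring with three colors on each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity is Lemma~\ref{lem:nec}, and the case $n\equiv1\pmod6$ is in Theorem~\ref{thm:step}. Lemmas~\ref{lem:complete}, \ref{lem:place}, and~\ref{lem:binary} give a framed residual system for
$n=21$ if $q\geq3$, and for $n=27$ if $q=2$. Theorem~\ref{thm:step} then gives all larger $n\equiv3\pmod6$.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclude}

The existence of residual $q$-Steiner triple systems has been determined over every finite field, apart from at most two orders for each field. Together with the system for $(q,n)=(2,9)$
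from~\cite{BKKNW}, Theorem~\ref{thm:main} leaves only
$$
n\in\{9,15\}\ \text{ for }q\geq3,\qquad\qquad n\in\{15,21\}\ \text{ for }q=2 .
$$
We were not able to settle these cases. The construction of Section~\ref{sec:three} needs a subspace of $E$-dimension seven and further room outside it, so it does not reach them.
The following problems are suggested by this work.

\begin{itemize}
\item Decide the remaining cases. By Theorem~\ref{thm:step}, a framed residual $\dS_q(2,3,9)$ would settle all of them for the given $q$.

\item If the index $q^2$ is replaced by $\lambda$, then $q$ must divide $\lambda$~\cite{BKKNW,EtHo}. Does the analog of Theorem~\ref{thm:main} hold for $\lambda=q$?

\item Is any of the systems constructed here the residual design of an actual $q$-Steiner system?
\end{itemize}

\end{document}
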